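\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Leg}[1]{\left(\frac{#1}{K}\right)}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Seifert Surfaces, Gaussian Sums and Trivial Connection
Contribution to Witten's Invariant at Prime Values of $K$}

\bigskip
{\bf Abstract}
\end{center}
\begin{quotation}
We give a short proof of Rozansky's theorem that Ohtsuki's invariants
of a rational homology sphere are the coefficients of the trivial
connection contribution to Witten's invariant. The theorems of
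Murakami and Ohtsuki are proved along the way, and the congruence is
obtained modulo $(q-1)^K$ instead of $(q-1)^{(K+1)/2}$. The one
estimate on the Jones polynomial that we need comes from the Kauffman
bracket relation and the parallelogram law on the fundamental group of
a Seifert surface. The gaussian sums and integrals are then compared
term by term by completing a square.
\end{quotation}

\section{Introduction}

Witten's $SU(2)$ invariant~\cite{Wi} of a closed oriented 3-manifold
$M$ depends on an integer $K$. For odd $K$, R.~Kirby and
P.~Melvin~\cite{KM} split off from it a factor $Z'(M;K)$, the $SO(3)$
invariant. We recall its definition. Throughout the paper $K$ is an
odd prime and
\[
\zeta=e^{2\pi i/K},\qquad q=e^h,\qquad x=q-1,\qquad
\{a\}=q^{a/2}-q^{-a/2},\qquad [a]=\{a\}/\{1\},
\]
where $h$ is a formal variable. We write $\{n\}!=\{1\}\cdots\{n\}$.

The Jones polynomial of a framed link $L\subset S^3$ with $\#L$
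components is $J(L)=(-1)^{\#L}\langle L\rangle$, where
$\langle\cdot\rangle$ is the Kauffman bracket~\cite{Ka} at
$A=-q^{1/4}$ and $\langle\emptyset\rangle=1$. It is multiplicative for
split unions and equals $[2]$ on the unknot $U$. A unit change of
framing multiplies it by $q^{\pm3/4}$, and $J(L)=2^{\#L}+O(h)$. For
polynomials $g_j(z)$ define $J_L(g_1,\dots,g_N)$ multilinearly, the
color $z^n$ standing for $n$ parallel copies of a component. The
colored Jones polynomial of a zero-framed link is
\[
J_\alpha(L)=J_L(V_{\alpha_1},\dots,V_{\alpha_N}),\qquad
V_0=0,\quad V_1=1,\quad V_{n+1}=zV_n-V_{n-1}.
\]
It lies in $\ZZ[q^{\pm1}]$ when all $\alpha_j$ are odd~\cite{Le1}. If
$M$ is obtained by $(p_j,1)$ surgeries on the components of $L$, then
\begin{gather}
Z'(M;K)=\frac{F(L,p)}{F(U,1)^{\sigma_+}F(U,-1)^{\sigma_-}},
\label{Z}\\
F(L,p)=\sum_{\substack{0<\alpha_j<K\\ \alpha_j\ \mathrm{odd}}}
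J_\alpha(L)\prod_{j=1}^N q^{p_j(\alpha_j^2-1)/4}[\alpha_j]
\;\bigg|_{q=\zeta}.
\nonumber
\end{gather}
Here $\sigma_\pm$ count the positive and negative eigenvalues of the
linking matrix with diagonal $p$. This is a topological invariant,
multiplicative under connected sums.

From now on $M$ is a rational homology sphere (RHS) and
$H=|H_1(M,\ZZ)|$. There are two ways to extract a power series from
Witten's invariant of $M$. The first is arithmetic and starts from the
following fact.

\begin{theorem}[H.~Murakami~\cite{Mu}]
\label{tM}
$Z'(M;K)\in\ZZ[\zeta]$ for every odd prime $K$.
\end{theorem}

T.~Ohtsuki~\cite{Oh1,Oh2} discovered that the coefficients of
$Z'(M;K)$ in powers of $\zeta-1$ are reductions modulo $K$ of rational
numbers that do not depend on $K$.

The second way is the stationary phase expansion at the trivial
connection. Let $L$ be an algebraically split link (ASL), meaning that
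its linking numbers vanish; an ASL always carries the zero framing.
Let $p_j\neq0$ and $s_j=\operatorname{sign}p_j$, so that
$H=\prod|p_j|$. Denote by $E_p$ the normalized gaussian integral with
weight $q^{p\alpha^2/4}$, that is, the linear map on polynomials in
$\alpha$ whose generating function is
\begin{equation}
E_p\big(e^{t\alpha}\big)=e^{-t^2/(ph)}.
\label{E}
\end{equation}
Let $E$ be the product of the $E_{p_j}$, acting on the variables
$\alpha_j$. L.~Rozansky's surgery formula for the trivial connection
contribution \cite[Proposition~1.3]{Ro1} becomes, after we set
$h=2\pi i/K$ and evaluate the Fresnel integrals,
\begin{equation}
T(L,p)=\prod_{j=1}^N\Big(p_j\,q^{(3s_j-p_j-1/p_j)/4}\Big)\,
E\Big(J_{\alpha_1+\frac1{p_1},\dots,\alpha_N+\frac1{p_N}}(L)\Big).
\label{T}
\end{equation}
Here $J_\alpha(L)$ is expanded in powers of $h$, the coefficients
being polynomials in $\alpha$, and is integrated term by term. That
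this makes sense is part of what we prove. In terms of the
contribution $Z^{(\mathrm{tr})}$ and its loop corrections $S_n$,
\[
T=H^{3/2}\,\frac{Z^{(\mathrm{tr})}(M)}{Z(S^3)}
=\exp\sum_{n\geq1}\big(S_n(M)-S_n(S^3)\big)\Big(\frac h2\Big)^n .
\]
As proposed in~\cite{Ro1}, we take~(\ref{T}) as the mathematical
definition of these quantities. A general RHS may require a connected
sum with lens spaces before it has such a presentation. If $M\#M_0$
and $M_0$ both have one, then $T(M)$ is the quotient of their
series~(\ref{T}).

The main theorem of~\cite{Ro1} says that the two ways give the same
series.

\begin{theorem}[T.~Ohtsuki~\cite{Oh1,Oh2}, L.~Rozansky~\cite{Ro1}]
\label{tR}
For any RHS $M$ there is a unique sequence
$\lambda_n(M)\in\ZZ[\frac12,\frac13,\dots,\frac1{2n},\frac1H]$,
$n\geq0$, such that for all odd primes $K\nmid H$
\begin{equation}
H\Leg{H}Z'(M;K)\equiv\sum_{n=0}^{(K-1)/2}\lambda_n(M)(\zeta-1)^n
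\pmod{(\zeta-1)^{(K+1)/2}},
\label{Oh}
\end{equation}
where $\Leg{\cdot}$ is the Legendre symbol and denominators are
inverted modulo $K$. Moreover, $\sum_n\lambda_n(M)x^n=T(M)$.
\end{theorem}

The modulus in~(\ref{Oh}) divides $K$, so~(\ref{Oh}) is an identity in
$(\ZZ/K)[x]/(x^{(K+1)/2})$, which is how it is written in~\cite{Ro1}.
We prove a sharper statement.

\begin{proposition}
\label{main}
The series $T(M)=\sum_n\lambda_nx^n\in1+x\,\QQ[[x]]$ is a well defined
invariant of a RHS $M$. If $K\nmid H$ is an odd prime, then the
denominators of $\lambda_0,\dots,\lambda_{K-1}$ are prime to $K$, and
\begin{equation}
H\Leg{H}Z'(M;K)\equiv\sum_{n=0}^{K-1}\lambda_n(\zeta-1)^n
\pmod{(\zeta-1)^K}.
\label{cong}
\end{equation}
\end{proposition}

This implies Theorem~\ref{tR}. Indeed, $\lambda_0=1$, every prime in
the denominator of $\lambda_n$ divides $2H\,n!$, and~(\ref{cong})
implies~(\ref{Oh}). As for uniqueness, suppose that two sequences
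satisfy~(\ref{Oh}) for almost all $K$ and first differ in the $n$th
term. Then almost every prime divides the numerator of this
difference, which is impossible.

Besides the definitions above and elementary facts on surgery and
Gauss sums, we use two standard properties of an ASL. The first is
that $J_\alpha(L)\in q^{\sum(\alpha_j-1)/2}\,\ZZ[q^{\pm1}]$
(see~\cite[Section~1]{Le2}). The second is the symmetry
principle~\cite[4.20]{KM}: at $q^{1/2}=e^{\pi i/K}$ and for colors
strictly between $0$ and $K$, the value $J_\alpha(L)$ does not change
when one color $\alpha_j$ is replaced by $K-\alpha_j$.

Section~\ref{s2} contains the estimate on the Jones polynomial. In
Section~\ref{s3} we write the integral~(\ref{T}) as a series, and in
Section~\ref{s4} we show that the sum~(\ref{Z}) is a truncation of the
same series. Section~\ref{s5} passes to an arbitrary RHS. In
Section~\ref{s6} we compare the proof with earlier ones and indicate
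the sources of its ideas.

\section{Seifert Surfaces and Divisibility of the Jones Polynomial}
\label{s2}

For a framed link $L$ put $y=z-2$ and
\[
D(L)=J_L(y,\dots,y)=\sum_{L'\subset L}(-2)^{\#L-\#L'}J(L').
\]
We show that each component contributes one power of $h$ to $D(L)$,
and that a component bounding a surface contributes two. The first
half is known~\cite{GMW}.

\begin{lemma}
\label{l1}
$D(L)=O(h^{\#L})$ for every framed link $L$.
\end{lemma}

We use induction on $m=\#L$, the cases $m\leq1$ being clear. Change a
crossing between two different components. Only the sublinks
containing both of them are affected, so the bracket relation gives
\[
D(L_+)-D(L_-)=\pm(A-A^{-1})\big(D(L_0)-D(L_\infty)\big).
\]
The smoothings $L_0$ and $L_\infty$ have $m-1$ components, so the
right side is $O(h^m)$. Such crossing changes turn $L$ into a split
union of $m$ knots, for which $D$ is a product of $m$ factors
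$O(h)$.\qed

The second half rests on a fact about groups (compare~\cite{MW}).

\begin{lemma}
\label{l2}
Let $\pi$ be a group and let $f:\pi\to\QQ$ satisfy the parallelogram
law
\[
f(\beta\gamma)+f(\beta\gamma^{-1})=2f(\beta)+2f(\gamma).
\]
Then $f$ vanishes on the commutator subgroup.
\end{lemma}

Extend $f$ linearly to $\QQ\pi$, and let $I$ be the augmentation
ideal. Put $n_\gamma=\gamma+\gamma^{-1}-2$. These elements are
permuted by conjugation, so the left ideal $\mathcal N$ that they
generate is two-sided. The law says that
$f(\beta n_\gamma)=2f(\gamma)$ for every $\beta\in\pi$. Hence
$f(I\mathcal N)=0$.

Modulo $\mathcal N$, the anti-automorphism $\gamma\mapsto\gamma^{-1}$
acts on $I$ as $-1$. Applying it to a product gives $-uv\equiv vu$ for
$u,v\in I$. If also $w\in I$, then $(uv)w\equiv-w(uv)$, while
$uvw\equiv-uwv\equiv wuv$. Therefore $I^3\subset\mathcal N$ and
$f(I^4)=0$.

Finally, $\gamma\mapsto\gamma-1$ is a homomorphism from $\pi$ to the
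abelian group $I/I^2$. For $\gamma\in[\pi,\pi]$ we thus have
$n_\gamma=\gamma^{-1}(\gamma-1)^2\in I^4$, and
$2f(\gamma)=f(n_\gamma)=0$.\qed

\begin{proposition}
\label{p2}
Suppose that $r$ components of a framed link $L$ have zero framing and
bound disjoint Seifert surfaces which miss the rest of $L$. Then
$D(L)=O(h^{\#L+r})$.
\end{proposition}

First, $D(C)=O(h^2)$ for a zero-framed knot $C$. Indeed, the skein
relation $qJ(C_+)-q^{-1}J(C_-)=\{1\}J(C_0)$, in which $C_0$ has two
components, reads $J(C_+)-J(C_-)+4h\equiv4h\pmod{h^2}$. So
$J(C)\equiv[2]\equiv2\pmod{h^2}$.

Now we use induction on $r$, starting from Lemma~\ref{l1}. Write
$L=L'\cup C$, where $C$ bounds one of the surfaces. Let $W$ be a
regular neighborhood of this surface which misses $L'$ and the other
surfaces. Put $m=\#L'+r-1$. We must show that $D(L)=O(h^{m+2})$. For a
framed link $X\subset W$ define
\[
e(X)=\sum_{L''\subset L'}(-2)^{\#L'-\#L''}J(L''\cup X)\;-\;D(L')J(X).
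\]
Then $(-1)^{\#X}e(X)$ obeys the bracket relations in $W$, and
$e(\emptyset)=0$. For disjoint knots $\beta,\gamma\subset W$, the
induction hypothesis and Lemma~\ref{l1} give
\begin{align}
e(\beta)&=D(L'\cup\beta)-D(L')D(\beta)=O(h^{m+1}),
\label{e1}\\
e(\beta\cup\gamma)-2e(\beta)-2e(\gamma)
&=D(L'\cup\beta\cup\gamma)-D(L')D(\beta\cup\gamma)=O(h^{m+2}).
\label{e2}
\end{align}
Thus $e(X)=O(h^{m+1})$ when $X$ has one or two components. For such
$X$ let $f(X)$ be the coefficient of $h^{m+1}$.

A change of framing of a knot $\beta$ multiplies $e(\beta)$ by
$1+O(h)$. A crossing change alters it by $A-A^{-1}=O(h)$ times values
of $e$ on links with at most two components. Hence $f(\beta)$ depends
only on the free homotopy class of $\beta$, and $f$ is a function on
$\pi_1(W)$. Represent two elements of this group by knots
$\beta,\gamma$ that form a crossing near the base point. The two
smoothings represent $\beta\gamma$ and $\beta\gamma^{-1}$, so the
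bracket relation and~(\ref{e2}) give
\[
f(\beta\gamma)+f(\beta\gamma^{-1})=f(\beta\cup\gamma)
=2f(\beta)+2f(\gamma).
\]
The knot $C$ is null-homologous in $W$, so $f(C)=0$ by
Lemma~\ref{l2}. By~(\ref{e1}),
$D(L)=e(C)+D(L')D(C)=O(h^{m+2})$.\qed

We apply this estimate in Habiro's basis~\cite{Ha}. With
$z_n=q^{n/2}+q^{-n/2}$, put
\[
P_k=\prod_{i=1}^k(z-z_{2i-1}),\qquad
b_k(\alpha)=\prod_{i=-k}^k\{\alpha+i\},\qquad
a_k(\alpha)=\frac{b_k(\alpha)}{\{2k+1\}!}.
\]
Then $V_\alpha=\sum_{k\geq0}a_k(\alpha)P_k$ for integers
$\alpha\geq0$, the terms with $k\geq\alpha$ being zero. This is clear
for $\alpha=0,1$. Since $zP_k=P_{k+1}+z_{2k+1}P_k$, the inductive step
amounts to
\[
\{\alpha+k\}\{\alpha+k+1\}+\{\alpha-k\}\{\alpha-k-1\}
=\{2k\}\{2k+1\}+z_{2k+1}\{\alpha+k\}\{\alpha-k\},
\]
and both sides equal $z_{2\alpha}z_{2k+1}-2z_1$. The $P_k$ are monic,
so these coefficients $a_k(\alpha)$ lie in $\ZZ[q^{\pm1/2}]$. Summing
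over $k=(k_1,\dots,k_N)$, we get
\begin{equation}
J_\alpha(L)=\sum_k C_k\prod_{j=1}^N a_{k_j}(\alpha_j),\qquad
C_k=J_L(P_{k_1},\dots,P_{k_N})\in\ZZ[q^{\pm1/4}].
\label{exp}
\end{equation}
Write $|k|=\sum_jk_j$ and $\|k\|=\max_jk_j$.

\begin{proposition}
\label{pC}
$C_k=O(h^{|k|})$ for every link, and $C_k=O(h^{|k|+\|k\|})$ for an
ASL.
\end{proposition}

Each factor of $P_k$ is $y+O(h^2)$. Hence $C_k$ is a sum of terms
$O(h^{2|k|-2|l|})\,D(L^l)$ with $l_j\leq k_j$, where $L^l$ consists of
$l_j$ parallel copies of the $j$th component for each $j$.
Lemma~\ref{l1} gives the first claim.

Let $L$ be an ASL and, say, $\|k\|=k_1$. The first component has a
Seifert surface missing the others, because its linking numbers with
them vanish. Parallel copies of this surface and Proposition~\ref{p2}
give $D(L^l)=O(h^{|l|+l_1})$. It remains to note that
$2|k|-|l|+l_1\geq|k|+k_1$.\qed

\section{Gaussian Integrals and Trivial Connection Contribution}
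\label{s3}

Give the monomial $h^n\prod\alpha_j^{m_j}$, $n\in\ZZ$, the weight
$n-\frac12\sum m_j$. Let $\cR$ be the ring of formal sums of such
monomials with rational coefficients that have finitely many terms
below any given weight. By~(\ref{E}), $E$ sends a monomial of weight
$w$ to zero or to a rational multiple of $h^w$. So $E$ extends to a
map $\cR\to\QQ((h))$ which does not lower the weight. The shifts
$\alpha_j\mapsto\alpha_j+1/p_j$ do not lower it either. For rational
$t$ we have $q^{t\alpha}\in\cR$ and
\begin{equation}
E_p\big(q^{t\alpha}\big)=q^{-t^2/p}.
\label{Eq}
\end{equation}

For $p\neq0$ and $s=\operatorname{sign}p$ define
\[
Y_k(p)=E_p\big(\{\alpha\}\,b_k(\alpha)\big),\qquad
c_k(p)=-\frac s2\,q^{(3s-p)/4}\,\frac{Y_k(p)}{\{2k+1\}!}.
\]
Each of the $2k+2$ factors of $\{\alpha\}b_k(\alpha)$ has weight at
least $\frac12$. Therefore
\begin{equation}
Y_k(p)=O(h^{k+1}),\qquad c_k(p)=O(h^{-k}).
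\label{Y}
\end{equation}
Also $Y_0(p)=2(q^{-1/p}-1)$, so $c_0(p)=1/|p|+O(h)$.

\begin{proposition}
\label{p3}
For an ASL the integral~(\ref{T}) is well defined, and
\begin{equation}
T(L,p)=H\sum_k t_k,\qquad
t_k=C_k\prod_{j=1}^Nc_{k_j}(p_j)=O(h^{\|k\|}).
\label{Tt}
\end{equation}
In particular, $T(L,p)\in1+x\,\QQ[[x]]$.
\end{proposition}

The series $a_k(\alpha)$ lies in $\QQ[\alpha][[h]]$ and has weight at
least $-k-\frac12$. By Proposition~\ref{pC}, the $k$th term
of~(\ref{exp}) is divisible by $h^{|k|}$ and has weight at least
$\|k\|-N/2$. The first fact shows that~(\ref{exp}) is the expansion of
$J_\alpha(L)$ in powers of $h$, with coefficients polynomial in
$\alpha$. The second shows that it converges in $\cR$, so that we may
shift and integrate it term by term.

Completing the square gives
\[
E_p\big(g(\alpha+1/p)\big)
=q^{1/(4p)}E_p\big(q^{-\alpha/2}g(\alpha)\big).
\]
For polynomials $g$ this follows from~(\ref{E}) by taking
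$g=e^{t\alpha}$, and it extends to $\cR$ by continuity. If $g$ is odd,
then $q^{-\alpha/2}$ may be replaced by its odd part
$-\frac12\{\alpha\}$. Taking $g=a_k$ we find
\[
p\,q^{(3s-p-1/p)/4}\,E_p\big(a_k(\alpha+1/p)\big)=|p|\,c_k(p),
\]
which gives the formula for $T(L,p)$. The order of $t_k$ follows
from~(\ref{Y}) and Proposition~\ref{pC}. The constant term is $1$
because $C_0=1$.\qed

\section{Gaussian Sums and the Cyclotomic Ring}
\label{s4}

Let $d=(K-1)/2$, let $\hat\ZZ_K$ be the ring of $K$-adic integers, and
put
\[
\Lambda=\hat\ZZ_K[[x]],\qquad \Phi=\frac{q^K-1}{q-1},\qquad
\cO=\Lambda/\Phi\Lambda=\hat\ZZ_K[\zeta].
\]
The projection $\ev:\Lambda\to\cO$ substitutes $q=\zeta$. The ring
$\cO$ is a discrete valuation ring with uniformizer $\ev x=\zeta-1$,
so $\ev$ extends to $\Lambda[1/x]$. It also follows that an element of
$x^m\Lambda$ annihilated by $\ev$ lies in $x^m\Phi\Lambda$. If the
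denominator of $r\in\QQ$ is prime to $K$, then
$q^r=(1+x)^r\in\Lambda$ and $\ev q^r=\zeta^{\,r\bmod K}$.

Assume that $K\nmid p$. Let $G=\sum_{\alpha\bmod K}\zeta^{\alpha^2}$,
so that $G^2=\pm K$ and $G$ has valuation $d$. For any Laurent
polynomial $g(\alpha)$ in $q^{\alpha/2}$ with coefficients in
$\Lambda[1/x]$,
\begin{equation}
\sum_{\alpha\bmod K}\ev\big(q^{p\alpha^2/4}g(\alpha)\big)
=\Leg{p}G\,\ev E_p(g).
\label{G}
\end{equation}
Indeed, for $g=q^{t\alpha}$ this follows from~(\ref{Eq}) and
$\frac p4\alpha^2+t\alpha=\frac p4(\alpha+\frac{2t}p)^2-\frac{t^2}p$.
This identity is all that we need in order to compare sums with
integrals.

\begin{lemma}
\label{lc}
If $K\nmid p$ and $0\leq k<K$, then $c_k(p)\in x^{-k}\Lambda$.
\end{lemma}

By~(\ref{Eq}) and~(\ref{Y}), $Y_k(p)\in x^{k+1}\Lambda$. Up to units
of $\Lambda$, $\{n\}$ equals $x$ if $K\nmid n$, and $\{K\}$ equals
$x\Phi$. So $\{2k+1\}!$ is a unit times $x^{2k+1}$ for $k<d$, and a
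unit times $x^{2k+1}\Phi$ for $d\leq k<K$. In the first case we are
done. In the second, $b_k(\alpha)$ involves at least $K$ consecutive
integers $\alpha+i$, so $\ev b_k(\alpha)=0$ for every integer
$\alpha$. Then $\ev Y_k(p)=0$ by~(\ref{G}), and
$Y_k(p)\in x^{k+1}\Phi\Lambda$.\qed

\begin{lemma}
\label{lv}
For an ASL, $\ev C_k=0$ if $\|k\|\geq d$.
\end{lemma}

Since $\ev q^{1/2}=-e^{\pi i/K}$, the two properties quoted in the
Introduction show that $\ev J_\alpha$ changes sign under
$\alpha_j\mapsto K-\alpha_j$. So $\ev J$ vanishes on an ASL with one
component colored by $V_d+V_{d+1}$ and the others by $V_2=z$. A cable
of an ASL is an ASL, hence $\ev J_L(g_1,\dots,g_N)=0$ whenever some
$\ev g_j$ is divisible by $V_d+V_{d+1}$. Now
$V_n(w+w^{-1})=(w^n-w^{-n})/(w-w^{-1})$. This shows that $V_d+V_{d+1}$
is the monic polynomial with roots $\zeta^i+\zeta^{-i}$,
$1\leq i\leq d$, which is $\ev P_d$. Finally, $P_d$ divides $P_n$ for
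$n\geq d$.\qed

We turn to the surgery sum. For any link, (\ref{exp}) gives the finite
expansion
\begin{equation}
F(L,p)=\sum_k\ev C_k\prod_{j=1}^Nf_{k_j}(p_j),\qquad
f_k(p)=\sum_{\substack{0<\alpha<K\\ \alpha\ \mathrm{odd}}}
\ev\big(q^{p(\alpha^2-1)/4}[\alpha]\,a_k(\alpha)\big)\in\ZZ[\zeta].
\label{F}
\end{equation}
Let $k<d$ and $K\nmid p$. Then $\{2k+1\}!$ is invertible in
$\Lambda[1/x]$, and the summand of $f_k(p)$ is an even function of
$\alpha$ modulo $K$ which vanishes at $0$. So $f_k(p)$ is half of the
sum over all residues, and~(\ref{G}) gives
\[
f_k(p)=\frac12\Leg{p}G\,
\ev\frac{q^{-p/4}\,Y_k(p)}{\{1\}\,\{2k+1\}!}.
\]
Taking $k=0$ and $p=s=\pm1$, and then dividing, we obtain
\begin{equation}
F(U,s)=f_0(s)=-s\Leg{s}G\,\ev\frac{q^{-3s/4}}{\{1\}},\qquad
\frac{f_k(p)}{F(U,\operatorname{sign}p)}=\Leg{|p|}\ev c_k(p).
\label{f}
\end{equation}

We can now prove Theorem~\ref{tM}. By Lickorish's theorem~\cite{Li},
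$M$ is obtained by surgery on a link with all $p_j=\pm1$. Both numbers
$F(U,\pm1)$ have valuation $d-1$. The quotient $f_k(p_j)/F(U,\pm1)$
has valuation at least $-k$: for $k<d$ by~(\ref{f}) and
Lemma~\ref{lc}, and for $k\geq d$ because $f_k(p_j)\in\ZZ[\zeta]$.
Since $C_k\in x^{|k|}\Lambda$ and $\sigma_++\sigma_-=N$,
formula~(\ref{F}) shows that $Z'(M;K)\in\cO$. By~(\ref{Z})
and~(\ref{f}) it also lies in $\ZZ[\zeta,1/K]$. The intersection of
these two rings is $\ZZ[\zeta]$.\qed

\begin{proposition}
\label{p4}
Let $M$ be obtained by $(p_j,1)$ surgeries on an ASL $L$, and let
$K\nmid H$. Then the coefficients of $T(L,p)$ below $x^K$ have
denominators prime to $K$ and satisfy~(\ref{cong}).
\end{proposition}

By Proposition~\ref{pC} and Lemma~\ref{lc}, $t_k\in\Lambda$ when
$\|k\|<K$. By~(\ref{Tt}), the finite sum
\[
T_K=H\sum_{\|k\|<K}t_k\in\Lambda
\]
has the same coefficients as $T(L,p)$ below $x^K$. If $d\leq\|k\|<K$,
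then $C_k\in x^{|k|}\Phi\Lambda$ by Lemma~\ref{lv}, so $\ev t_k=0$.
The same lemma removes all terms with $\|k\|\geq d$ from~(\ref{F}).
Now~(\ref{f}) gives
\[
H\Leg{H}Z'(M;K)=H\sum_{\|k\|<d}\ev t_k=\ev T_K .
\]
Reducing this equality modulo $(\zeta-1)^K$ yields~(\ref{cong}).\qed

\section{General Rational Homology Spheres}
\label{s5}

The passage to an arbitrary RHS uses the diagonalization lemma of
Murakami and Ohtsuki~\cite{Mu,Oh2}. We include a proof of the case
that we need.

\begin{lemma}
\label{ld}
Let $B$ be a symmetric integer matrix with $K\nmid\det B$. There is a
diagonal integer matrix $B_0$ with $K\nmid\det B_0$ such that the form
$B\oplus B_0$ is diagonalizable over $\ZZ$.
\end{lemma}

We use induction on the size $n$ of $B$, the cases $n\leq1$ being
trivial. The claim survives multiplication of $B$ by an integer prime
to $K$, so we may assume that the entries of $B$ have no common
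factor. By the Chinese remainder theorem there is a vector $v$ such
that $Bv$ is nonzero modulo each prime dividing $\det B$, and
$a=v^TBv$ is nonzero modulo the odd prime $K$. Dividing $v$ by the
greatest common divisor of its coordinates preserves these properties
and makes $Bv$ a primitive vector.

In the lattice $B\oplus(-a)$ the vector $(v,1)$ has square $0$ and has
scalar product $1$ with some other vector. The two span an indefinite
unimodular plane $\Gamma$. Hence $B\oplus(-a)\cong\Gamma\oplus B'$,
where $B'$ has size $n-1$ and determinant $a\det B$. Since
$\Gamma\oplus(1)\cong\operatorname{diag}(1,1,-1)$, it remains to apply
the induction hypothesis to $B'$.\qed

Now we prove Proposition~\ref{main}. Let $K\nmid H$. Apply the lemma
to the linking matrix of a surgery presentation of $M$, add split
unknots with framings $B_0$, and realize the change of basis by handle
slides. We obtain a connected sum of lens spaces $M_0$ such that both
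$M_0$ and $M\#M_0$ are given by surgery on an ASL, and
$K\nmid|H_1(M_0,\ZZ)|$. In particular, the definition of $T(M)$
applies to every RHS.

Take any $M_0$ and any two presentations allowed by that definition,
and let $T$ be the quotient of the two series~(\ref{T}). Let $K$ be an
odd prime not dividing $|H_1(M\#M_0,\ZZ)|$. By Proposition~\ref{p4},
both series define elements of $\Lambda/x^K\Lambda$, and these are
units because their constant terms are $1$. The map
$\ev:\Lambda/x^K\Lambda\to\cO/(\zeta-1)^K$ is a ring homomorphism, and
the left side of~(\ref{cong}) is multiplicative under connected sums.
So $T$ is $K$-integral below $x^K$ and satisfies~(\ref{cong}) for $M$.

This holds for almost all $K$. By the uniqueness argument in the
Introduction, $T$ does not depend on the choices. Given a particular
$K\nmid H$, we may therefore use the $M_0$ constructed for that $K$,
and the proposition follows.\qed

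\section{Discussion}
\label{s6}

Every proof of Theorem~\ref{tR} known to us has a topological part,
which bounds the Taylor expansion of the Jones polynomial, and an
arithmetic part, which compares gaussian sums with their formal
counterparts.

The bound $|k|+\|k\|$ of Proposition~\ref{pC} is due, in the basis of
powers of $z-[2]$, to Ohtsuki \cite[Proposition~3.4]{Oh1}, who used
the quantum group. It can also be derived from the Kontsevich integral
(see~\cite{CM}). In~\cite{Ro1} the corresponding inequalities are an
input, obtained by physical arguments. The proof in Section~\ref{s2}
needs only the bracket relation, and we have not seen it elsewhere.
Its closest precedents are the following. Lemma~\ref{l1} for arbitrary
links is due to Gilmer, Masbaum and van Wamelen~\cite{GMW}.
Tsuji~\cite{Ts} works with powers of the augmentation ideal of the
skein algebra of a surface, and in his theory separating curves give
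elements of the square of that ideal. March\'e and Wolff~\cite{MW},
following Chenevier, study parallelogram functions as tangent vectors
at the trivial $SL_2$ character and show that they annihilate $I^4$.

The idea of comparing gaussian sums with gaussian integrals is
Rozansky's, and L\^e~\cite{Le1} extended it to all simple Lie
algebras. The comparison in~\cite{Ro1} is made for powers of $\alpha$.
It requires estimates of power sums modulo $K$, control of factorial
denominators and a separate argument in the top degree. These steps
disappear when one integrates the exponentials $q^{t\alpha}$ in
Habiro's basis. That method is the Laplace transform of Beliakova,
Blanchet and L\^e~\cite{BBlL}, and our formulas~(\ref{G})
and~(\ref{f}) have counterparts in~\cite{Le2}. Our proof of
Theorem~\ref{tM} follows the plan of Masbaum and Roberts~\cite{MR}.

The proofs by the Laplace transform~\cite{Le2,BBL} rest on two hard
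divisibility results. One is Habiro's theorem~\cite{Ha} that $C_k$ is
divisible by
\[
\frac{\{2m+1\}!}{\{m\}!\,\{1\}}\prod_{j=1}^N\{k_j\}!,\qquad m=\|k\|.
\]
The other is a divisibility property of $Y_k(p)$ obtained from
Andrews' identity for Bailey pairs. Section~\ref{s4} shows that
neither is needed for Theorem~\ref{tR}. It is enough to know the
orders of $C_k$ and $Y_k(p)$ at $q=1$, and that they vanish at
$q=\zeta$ once the index reaches $d$. The harder methods do give more,
namely $K$-adic convergence of the whole series, conjectured by
Lawrence and first proved by Rozansky~\cite{Ro2}. Our argument stops
at $x^K$, because from $k=K$ on a second factor $\Phi$ appears in the
denominator of $c_k(p)$.

\end{document}
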